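\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\hR}{\widehat{\mathbb{R}}^3}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\curl}{\mathrm{curl}}
\newcommand{\rot}{\nabla\times}
\newcommand{\ir}{\int_{\R^3}}
\newcommand{\vp}{\varphi}
\newcommand{\rh}{\rightharpoonup}
\numberwithin{equation}{section}

\title[On ground states of a critical curl-curl system]{On ground states of the critical curl-curl Lane--Emden system: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
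Arkoudis, Mederski and Szulkin have shown that the system $\rot\rot u=|v|^{q-2}v$, $\rot\rot v=|u|^{p-2}u$ in $\R^3$ has a ground state whenever $p,q>3$ and $1/p+1/q=1/3$. We give a short self-contained proof of this theorem. It consists in maximizing the bilinear form $\int\langle\rot u,\rot v\rangle\,dx$ with the norms of $\rot\rot u$ in $L^{q'}$ and of $\rot\rot v$ in $L^{p'}$ prescribed. This problem does not see the kernel of the curl, and weak convergence of a maximizing sequence suffices to solve it. No Palais--Smale sequences, nonlinear projections or a.e.\ convergence are needed. The maximum also determines the optimal Sobolev-curl constant.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The Lane--Emden system
\[
-\Delta u=|v|^{q-2}v,\qquad -\Delta v=|u|^{p-2}u\qquad\text{in }\R^N
\]
is the model example of a Hamiltonian elliptic system. On the hyperbola $1/p+1/q=(N-2)/N$ its energy is invariant under translations and dilations, so finding a solution of least energy is a question of compactness. It was answered by Lions \cite{Lions}, see also Hulshof and van der Vorst \cite{HV}. The variational settings available for such systems are surveyed in \cite{BMT}.

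This note concerns the corresponding problem for vector fields on $\R^3$. We write $\cL u:=\rot(\rot u)$, denote the $L^r$-norm by $|\cdot|_r$ and put $r':=r/(r-1)$. Derivatives and equations are understood in the sense of distributions. We fix exponents
\begin{equation}\label{hyp}
p,q>3\qquad\text{with}\qquad\frac1p+\frac1q=\frac13
\end{equation}
and consider the system
\begin{equation}\label{system}
\cL u=|v|^{q-2}v,\qquad \cL v=|u|^{p-2}u,\qquad (u,v)\in\cX\times\cY,
\end{equation}
where
\begin{align*}
\cX&=\cD^{2,q'}(\curl;\R^3):=\{u\in L^p(\R^3,\R^3):\cL u\in L^{q'}(\R^3,\R^3)\},\\
\cY&=\cD^{2,p'}(\curl;\R^3):=\{v\in L^q(\R^3,\R^3):\cL v\in L^{p'}(\R^3,\R^3)\}.
\end{align*}
Elimination of $v$ leads to the equation
\begin{equation}\label{equation}
\cL\big(|\cL u|^{q'-2}\cL u\big)=|u|^{p-2}u,\qquad u\in\cX.
\end{equation}
Setting
\[
\cB(u,v):=\ir\langle\rot u,\rot v\rangle\,dx,
\]
we can write the energies of \eqref{system} and \eqref{equation} as
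\[
I(u,v):=\cB(u,v)-\frac1p|u|_p^p-\frac1q|v|_q^q
\qquad\text{and}\qquad
J(u):=\frac1{q'}|\cL u|_{q'}^{q'}-\frac1p|u|_p^p.
\]
A nonzero solution is called a \emph{ground state} if no nonzero solution has smaller energy. Our aim is a simple proof of the main theorem of Arkoudis, Mederski and Szulkin \cite[Theorem 1.2]{AMS}.

\begin{Th}\label{thm:main}
Assume \eqref{hyp}. Then \eqref{equation} has a ground state $u$, and the pair $(u,v)$ with $v=|\cL u|^{q'-2}\cL u$ is a ground state of \eqref{system}.
\end{Th}

What makes the problem harder than the scalar one is that $\cL$ annihilates all curl-free fields. In \cite{AMS} the ground state is found as an optimizer in the inequality
\begin{equation}\label{Scurl}
|\cL u|_{q'}^{q'}\ge S_{2,q',\curl}\,\inf\big\{|u+w|_p^{q'}:w\in\cX,\ \rot w=0\big\},\qquad u\in\cX,
\end{equation}
in which $S_{2,q',\curl}$ is the best constant. The minimizing $w$ depends on $u$ in a nonlinear and nonlocal way, and a separate compactness theorem is required for it. In addition, the proof in \cite{AMS} uses Ekeland's principle, a theorem of Solimini to prevent vanishing, finiteness of the concentration set of a Palais--Smale sequence $(u_n)$, and a monotonicity argument which gives a.e.\ convergence of $\cL u_n$. Compactness of the minimizing $w$ is also central in the work of Frank and Loss \cite{FL} and of Mederski and Szulkin \cite{MS1,MS2} on first order Sobolev-curl inequalities.

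We avoid all these steps by keeping both unknowns and studying
\begin{equation}\label{K}
K:=\sup\big\{\cB(u,v):(u,v)\in\cX\times\cY,\ |\cL u|_{q'}=|\cL v|_{p'}=1\big\}.
\end{equation}

\begin{Th}\label{thm:K}
The supremum \eqref{K} is attained.
\end{Th}

Every term in \eqref{K} is local and is unchanged when curl-free fields are added to $u$ and $v$. We may therefore work in ordinary Sobolev spaces and multiply by cut-off functions without any correction. If $(u_0,v_0)$ is a maximizer, then suitable multiples of $|\cL v_0|^{p'-2}\cL v_0$ and $|\cL u_0|^{q'-2}\cL u_0$ form a ground state of \eqref{system}. So the right curl-free component is never searched for: it is supplied by an explicit formula at the end. The assertion of \cite[Theorem 1.4]{AMS} that \eqref{Scurl} has an optimizer follows as well.

\begin{Th}\label{thm:S}
We have $S_{2,q',\curl}=K^{-q'}$, and the ground state $u$ constructed in the proof of Theorem \ref{thm:main} gives equality in \eqref{Scurl}.
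\end{Th}

The tools we use are not new. Problem \eqref{K} is a form of the dual action principle of Clarke and Ekeland \cite{CE}, which Mandel \cite{Mandel} applied to curl-curl equations with non-critical or decaying nonlinearities. The compactness argument follows Lions \cite{Lions}, with the mass at infinity taken into account as in \cite{BCS} and \cite[Section 1.9]{Willem}. The closest earlier argument we know is due to Wang and Zhang \cite[Section 4]{WZ}. They treat a gauge-invariant quotient for a single form $\alpha$ on a closed manifold, with denominator $\int\langle\curl\,\alpha,\alpha\rangle$, by means of a signed defect measure and weak lower semicontinuity. Our contribution is to observe that \eqref{system} can be brought within reach of such an argument, and to exclude vanishing, concentration and escape to infinity by the single estimate \eqref{final}. We obtain no information on general Palais--Smale sequences, and we do not revisit the remaining results of \cite{AMS}.

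\medskip

Section \ref{sec:setting} collects the properties of $\cB$ and bounds the energy of solutions from below. In Section \ref{sec:cca} we estimate how much of $\cB$ can be lost in a weak limit. The three theorems are proved in Section \ref{sec:proofs}.

\section{Functional setting and the bilinear form}\label{sec:setting}

By \eqref{hyp}, $1<p',q'<3/2$ and
\begin{equation}\label{exponents}
\frac1{q'}=\frac1p+\frac23,\qquad\frac1{p'}=\frac1q+\frac23,\qquad\frac1{p'}+\frac1{q'}=\frac53.
\end{equation}
Define $a,b$ by $1/a=1/p+1/3$ and $1/b=1/q+1/3$, so that $1/a+1/b=1$. Let $X$ and $Y$ be the completions of $\cC_0^\infty(\R^3,\R^3)$ in the norms $\|u\|_X:=|\nabla^2u|_{q'}$ and $\|v\|_Y:=|\nabla^2v|_{p'}$. Both spaces are reflexive. We rely on three classical facts, see \cite[Chapter 7 and Corollary 9.10]{GT}. They are stated for $X$ and hold for $Y$ with $(q,p',b)$ in place of $(p,q',a)$. Constants denoted by $C$ depend only on $p$ and $q$.
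\begin{itemize}
\item[(i)] (Sobolev) $|u|_p+|\nabla u|_a\le C\|u\|_X$. In particular, $X\subset\cX$.
\item[(ii)] (Rellich) If $u_n\rh0$ in $X$, then $u_n\to0$ in $W^{1,q'}_{loc}(\R^3,\R^3)$.
\item[(iii)] (Calder\'on--Zygmund) $\|u\|_X\le C|\Delta u|_{q'}$, and $\Delta$ maps $X$ onto $L^{q'}(\R^3,\R^3)$.
\end{itemize}
Surjectivity in (iii) holds because the range is closed and a field in $L^q$ which annihilates it is harmonic, hence zero.

\begin{Lem}\label{lem:B}
For each $u\in\cX$ there is $\bar u\in X$ such that $\rot\bar u=\rot u$ and $\|\bar u\|_X\le C|\cL u|_{q'}$, and similarly for $v\in\cY$. The form $\cB$ is well defined on $\cX\times\cY$, we have $0<K<\infty$, and
\begin{equation}\label{B}
\cB(u,v)=\ir\langle\cL u,v\rangle\,dx=\ir\langle u,\cL v\rangle\,dx\le K|\cL u|_{q'}|\cL v|_{p'}.
\end{equation}
\end{Lem}

\begin{proof}
By (iii) there is $\bar u\in X$ with $-\Delta\bar u=\cL u$ and $\|\bar u\|_X\le C|\cL u|_{q'}$. Since $\cL=\nabla\operatorname{div}-\Delta$, we have $\Delta(u-\bar u)=\nabla\operatorname{div}u$, so $\rot(u-\bar u)$ is harmonic. Its mollifications are harmonic and belong to $L^p$, hence they vanish by the mean value property. Thus $\rot\bar u=\rot u$.

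By (i), $|\rot u|_a\le C|\cL u|_{q'}$, and likewise $|\rot v|_b\le C|\cL v|_{p'}$. H\"older's inequality shows that $\cB$ is well defined and $K<\infty$, and the inequality in \eqref{B} follows by homogeneity. Also $K>0$, since $\cB(\psi,\psi)>0$ for any test field $\psi$ with nonzero curl. Finally, $\cB(\psi,v)=\ir\langle\cL\psi,v\rangle\,dx$ for test fields $\psi$, and by density for all $\psi\in X$. The choice $\psi=\bar u$ gives the first equality in \eqref{B}. The second one is symmetric.
\end{proof}

\begin{Lem}\label{lem:solutions}
{\rm (a)} The solutions of \eqref{system} are exactly the pairs $(u,|\cL u|^{q'-2}\cL u)$ in which $u$ solves \eqref{equation}. The solutions of \eqref{system} and \eqref{equation} are the critical points of $I$ and $J$, respectively.

{\rm (b)} Every nonzero solution $(u,v)$ of \eqref{system} satisfies
\[
I(u,v)=J(u)=\tfrac23|u|_p^p\ge\tfrac23K^{-3/2}.
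\]
\end{Lem}

\begin{proof}
(a) The first equation in \eqref{system} is equivalent to $v=|\cL u|^{q'-2}\cL u$. For $u\in\cX$ this $v$ lies in $L^q$, and \eqref{equation} says that $\cL v=|u|^{p-2}u\in L^{p'}$, so that $v\in\cY$. Critical points are solutions because $\cX$ and $\cY$ contain the test fields. Conversely, for a solution \eqref{B} gives
\[
J'(u)\zeta=\ir\langle v,\cL\zeta\rangle\,dx-\ir\langle\cL v,\zeta\rangle\,dx=0\qquad\text{for all }\zeta\in\cX,
\]
and $I'(u,v)=0$ in the same way.

(b) By \eqref{system} and \eqref{B},
\[
m:=\cB(u,v)=|u|_p^p=|v|_q^q=|\cL u|_{q'}^{q'}=|\cL v|_{p'}^{p'}>0.
\]
In view of \eqref{exponents}, $I(u,v)=J(u)=\frac23m$, and the inequality in \eqref{B} reads $m\le Km^{5/3}$.
\end{proof}

It is convenient to merge the two constraints in \eqref{K} into one density,
\[
e(u,v):=\frac35\Big(\frac1{q'}|\cL u|^{q'}+\frac1{p'}|\cL v|^{p'}\Big).
\]
The weights $3/(5q')$ and $3/(5p')$ add up to $1$, so by the inequality between the geometric and the arithmetic mean,
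\begin{equation}\label{amgm}
s^{1/q'}t^{1/p'}\le\Big(\frac35\Big(\frac s{q'}+\frac t{p'}\Big)\Big)^{5/3}\qquad\text{for }s,t\ge0.
\end{equation}
In particular, \eqref{B} implies
\begin{equation}\label{BE}
\cB(u,v)\le K\Big(\ir e(u,v)\,dx\Big)^{5/3}.
\end{equation}

\section{Concentration-compactness analysis}\label{sec:cca}

Let $\hR:=\R^3\cup\{\infty\}$ be the one-point compactification of $\R^3$. Below, measures are finite Borel measures on $\hR$, and their weak convergence is tested against $\cC(\hR)$. So bounded sequences have weakly convergent subsequences, and total mass passes to the limit. Let $\cT\subset\cC(\hR)$ consist of the smooth functions $\vp:\R^3\to[0,1]$ which are constant outside a compact set.

The following lemma is a variant of the reverse H\"older lemma of Lions \cite[Lemma I.2]{Lions}; compare also \cite[Lemma 4.2]{WZ}.

\begin{Lem}\label{lem:atoms}
Let $\beta$ be a signed measure, $\sigma$ a nonnegative measure and $A>0$. If
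\[
\int\vp^2\,d\beta\le A\Big(\int\vp\,d\sigma\Big)^{5/3}\quad\text{for all }\vp\in\cT,
\qquad\text{then}\qquad
\beta(\hR)\le A\sum_{x\in\hR}\sigma(\{x\})^{5/3}.
\]
\end{Lem}

\begin{proof}
Partition $\hR$ into $\{\infty\}$ and the half-open dyadic cubes of side $2^{-k}$, and let $Q_k(x)$ be the cell containing $x$. The indicator function of each cell $Q$ is a pointwise limit of functions in $\cT$. Hence $\beta(Q)\le A\sigma(Q)^{5/3}$ by dominated convergence. Summing over the cells, we get
\[
\beta(\hR)\le A\sum_Q\sigma(Q)^{5/3}=A\int\sigma(Q_k(x))^{2/3}\,d\sigma(x).
\]
As $k\to\infty$, the sets $Q_k(x)$ decrease to $\{x\}$. So the last integral tends to $\int\sigma(\{x\})^{2/3}\,d\sigma(x)=\sum_x\sigma(\{x\})^{5/3}$.
\end{proof}

\begin{Prop}\label{prop:loss}
If $(u_n,v_n)\rh(u,v)$ in $X\times Y$ and $e(u_n,v_n)\,dx\rh\mu$, then
\[
\limsup_{n\to\infty}\cB(u_n,v_n)\le\cB(u,v)+2^{1/3}K\sum_{x\in\hR}\mu(\{x\})^{5/3}.
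\]
\end{Prop}

\begin{proof}
Put $y_n:=u_n-u$ and $z_n:=v_n-v$. The functions $\langle y_n,\cL z_n\rangle$ are bounded in $L^1$. We pass to a subsequence along which the upper limit is a limit and $\langle y_n,\cL z_n\rangle\,dx\rh\beta$. By bilinearity, weak convergence and \eqref{B},
\begin{equation}\label{split}
\cB(u_n,v_n)=\cB(u,v)+\cB(y_n,z_n)+o(1)\longrightarrow\cB(u,v)+\beta(\hR).
\end{equation}

Let $\vp\in\cT$. The commutator $\cL\vp-\vp\cL$ is a first order differential operator with smooth, compactly supported coefficients. Hence $(\vp y_n,\vp z_n)\in\cX\times\cY$, and by (ii),
\[
\cL(\vp y_n)-\vp\cL y_n\to0\ \text{ in }L^{q'},\qquad
\cL(\vp z_n)-\vp\cL z_n\to0\ \text{ in }L^{p'}.
\]
Since $(y_n)$ is bounded in $L^p$, it follows from \eqref{B} that
\begin{equation}\label{local}
\ir\vp^2\langle y_n,\cL z_n\rangle\,dx=\cB(\vp y_n,\vp z_n)+o(1)\le K|\vp\cL y_n|_{q'}|\vp\cL z_n|_{p'}+o(1).
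\end{equation}
For $r>1$ we have $|\xi-\eta|^r\le2^{r-1}(|\xi|^r+|\eta|^r)$ and $\vp^r\le\vp$. Therefore
\begin{align*}
|\vp\cL y_n|_{q'}&\le2^{1/q}\Big(\ir\vp\big(|\cL u_n|^{q'}+|\cL u|^{q'}\big)\,dx\Big)^{1/q'},\\
|\vp\cL z_n|_{p'}&\le2^{1/p}\Big(\ir\vp\big(|\cL v_n|^{p'}+|\cL v|^{p'}\big)\,dx\Big)^{1/p'}.
\end{align*}
We insert these bounds into \eqref{local}, use \eqref{hyp} and \eqref{amgm}, and let $n\to\infty$. The result is
\[
\int\vp^2\,d\beta\le2^{1/3}K\Big(\int\vp\,d\sigma\Big)^{5/3},\qquad\text{where }\sigma:=\mu+e(u,v)\,dx.
\]
As $\sigma(\{x\})=\mu(\{x\})$ for all $x\in\hR$, Lemma \ref{lem:atoms} and \eqref{split} complete the proof.
\end{proof}

\section{Proofs of Theorems \ref{thm:main}--\ref{thm:S}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:K}]
Let $(u_n,v_n)$ be a maximizing sequence for \eqref{K}. Then $e_n:=e(u_n,v_n)$ is a probability density. The function $F_n(r):=\sup_{y\in\R^3}\int_{B_r(y)}e_n\,dx$ tends to $0$ as $r\to0$ and to $1$ as $r\to\infty$. So $F_n(r_n)\le\frac12<F_n(2r_n)$ for some $r_n>0$. By \eqref{exponents}, the map
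\[
(u,v)\mapsto\big(s^{3/p}u(s\,\cdot+y),\,s^{3/q}v(s\,\cdot+y)\big),\qquad s>0,\ y\in\R^3,
\]
preserves $\cB$ and both constraints, and it turns $e$ into $s^3e(s\,\cdot+y)$. Applying it with $s=r_n$ and a suitable $y$, we may assume that
\begin{equation}\label{normal}
\int_{B_1(y)}e_n\,dx\le\frac12\quad\text{for all }y\in\R^3
\qquad\text{and}\qquad
\int_{|x|>2}e_n\,dx\le\frac12.
\end{equation}
Next we replace $(u_n,v_n)$ by the pair $(\bar u_n,\bar v_n)$ from Lemma \ref{lem:B}. This leaves the curls unchanged and makes the sequence bounded in $X\times Y$. Along a subsequence, $(u_n,v_n)\rh(u,v)$ in $X\times Y$ and $e_n\,dx\rh\mu$, where $\mu$ is a probability measure on $\hR$. Put $E:=\ir e(u,v)\,dx$.

By \eqref{normal}, each point of $\hR$, including $\infty$, has an open neighbourhood on which every $e_n$ has mass at most $\frac12$. Hence
\[
\mu(\{x\})\le\tfrac12\qquad\text{for all }x\in\hR.
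\]
By weak lower semicontinuity, $\ir\vp\,e(u,v)\,dx\le\int\vp\,d\mu$ whenever $0\le\vp\in\cC(\hR)$. So $\mu-e(u,v)\,dx$ is a nonnegative measure. It has total mass $1-E$ and the same atoms as $\mu$. Thus $E\le1$ and
\[
\sum_{x\in\hR}\mu(\{x\})^{5/3}\le2^{-2/3}\sum_{x\in\hR}\mu(\{x\})\le2^{-2/3}(1-E).
\]
Now Proposition \ref{prop:loss} and \eqref{BE}, with $E^{5/3}\le E$, give
\begin{equation}\label{final}
K\le\cB(u,v)+2^{-1/3}K(1-E)\le KE+2^{-1/3}K(1-E).
\end{equation}
This forces $E=1$, and then $\cB(u,v)=K$. The norms $|\cL u|_{q'}$ and $|\cL v|_{p'}$ are at most $1$ by weak convergence, so by \eqref{B} both are equal to $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $(u_0,v_0)$ be a maximizer for \eqref{K} and set
\[
U:=|\cL v_0|^{p'-2}\cL v_0,\qquad V:=|\cL u_0|^{q'-2}\cL u_0.
\]
Then $|U|_p=|V|_q=1$, $\cL v_0=|U|^{p-2}U$ and $\cL u_0=|V|^{q-2}V$. For a test field $\psi$, the function
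\[
t\mapsto K|\cL(u_0+t\psi)|_{q'}-\cB(u_0+t\psi,v_0)
\]
is nonnegative by \eqref{B} and vanishes at $t=0$. So its derivative at $0$ is zero, that is,
\[
K\ir\langle V,\cL\psi\rangle\,dx=\cB(\psi,v_0)=\ir\langle\psi,\cL v_0\rangle\,dx.
\]
Together with the same computation for $v_0$, this shows that
\[
K\cL V=|U|^{p-2}U,\qquad K\cL U=|V|^{q-2}V.
\]
In particular, $(U,V)\in\cX\times\cY$. Put
\[
m:=K^{-3/2},\qquad u:=m^{1/p}U,\qquad v:=m^{1/q}V.
\]
By \eqref{exponents},
\[
\cL u=m^{1/p+2/3}|V|^{q-2}V=m^{1/q'}|V|^{q-2}V=|v|^{q-2}v,
\]
and likewise $\cL v=|u|^{p-2}u$. Thus $(u,v)$ solves \eqref{system}, and $|u|_p^p=K^{-3/2}$. By Lemma \ref{lem:solutions}, $u$ solves \eqref{equation}, $v=|\cL u|^{q'-2}\cL u$, and the energy $J(u)=I(u,v)=\frac23K^{-3/2}$ is the least possible for a nonzero solution of either problem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:S}]
Let $\zeta\in\cX$. By \eqref{B}, the functional $f\mapsto\ir\langle\zeta,f\rangle\,dx$ has norm at most $K|\cL\zeta|_{q'}$ on the subspace $\cL(\cC_0^\infty(\R^3,\R^3))$ of $L^{p'}$. The Hahn--Banach theorem yields $w\in L^p$ with $\cL w=0$ and $|\zeta+w|_p\le K|\cL\zeta|_{q'}$. Then $w\in\cX$, and $\rot w=0$ by Lemma \ref{lem:B}. Hence $S_{2,q',\curl}\ge K^{-q'}$.

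Now let $u$, $v$ and $m$ be as in the preceding proof. For every curl-free $w\in\cX$,
\[
m=\cB(u+w,v)\le|u+w|_p|\cL v|_{p'}=m^{1/p'}|u+w|_p,
\]
so $|u+w|_p\ge m^{1/p}=K|\cL u|_{q'}$. Therefore $S_{2,q',\curl}=K^{-q'}$, and $u$ gives equality in \eqref{Scurl}.
\end{proof}

\end{document}
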